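\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Cx}{\mathbb{C}^\times}
\newcommand{\X}[1]{\mathbb{X}_{#1}}
\newcommand{\Xo}[1]{\mathbb{X}^\circ_{#1}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tw}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\lp}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\im}{im}
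\DeclareMathOperator{\diag}{diag}

\title[The geometric $R$-matrix by long division]{The geometric $R$-matrix of type $A$ by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frieden's geometric $R$-matrix is a birational map on pairs of points of the varieties $\Gr(k,n) \times \Cx$ which lifts the combinatorial $R$-matrix on rectangular tableaux. Its properties rest on two theorems: the map solves a matrix equation in the loop group, and it is subtraction-free. We give short, self-contained proofs of both. The first comes from long division of difference operators, and the second from moving a single Chevalley generator past such an operator.

The second argument also proves a positivity property of all minors of Frieden's matrix, which he predicted.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
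\label{sec_intro}

Semistandard tableaux with entries at most $n$, whose shape is a rectangle with $k$ rows and $L$ columns, form an affine crystal $B^{k,L}$ of type $A_{n-1}^{(1)}$. For any two of these crystals there is exactly one isomorphism
\[
\tw{R} : B^{k_1,L_1} \otimes B^{k_2,L_2} \rightarrow B^{k_2,L_2} \otimes B^{k_1,L_1},
\]
the {\em combinatorial $R$-matrix} (see \cite[Thm. 3.19]{Shim}). When both tableaux have one row, $\tw{R}$ is the tropicalization of a subtraction-free rational map studied by Yamada \cite{Yam} and Lam--Pylyavskyy \cite{LPwhirl}. In 2017, Frieden \cite{F2} found such a map for arbitrary rectangles, working within Berenstein and Kazhdan's theory of geometric crystals \cite{BKI, BKII}.

The purpose of this paper is to give a simpler proof of Frieden's theorem.

\subsection{Lifting the combinatorial $R$-matrix}

Let $\X{k} = \Gr(k,n) \times \Cx$, with points written $N|t$. In \cite{F1}, Frieden attached to $N|t$ an $n \times n$ matrix $g(N|t)$ depending on a parameter $\lp$, and made $\X{k}$ into a geometric crystal which tropicalizes to $\bigsqcup_L B^{n-k,L}$. The geometric $R$-matrix is an explicit rational map
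\[
R : \X{\ell} \times \X{k} \rightarrow \X{k} \times \X{\ell}, \qquad (M|s, N|t) \mapsto (N'|t, M'|s);
\]
see Definitions \ref{defn_g} and \ref{defn_R}.

\begin{thm}[Frieden {\cite[\S 5]{F2}}]
\label{thm_main}
Let $1 \leq k, \ell \leq n-1$.
\begin{enumerate}
\item $R$ is positive (that is, subtraction-free) in Gelfand--Tsetlin coordinates.
\item $R$ solves the equation $g(M|s)g(N|t) = g(N'|t)g(M'|s)$.
\item $R$ is an involutive isomorphism of geometric crystals. It commutes with the symmetries $\PR$, $S$, $D$ of \S \ref{sec_symm}, and it satisfies the Yang--Baxter relation.
\item $R$ tropicalizes to $\tw{R}$.
\end{enumerate}
\end{thm}

The difficulty lies in (1) and (2), and the only earlier proofs that we know of are the original ones. For (1), \cite[\S 8]{F2} proves the positivity of a large class of minors of $g(M|s)$, using planar networks, reductions by the three symmetries, and a case analysis of the zero rows of submatrices. For (2), \cite[\S 9]{F2} verifies a determinantal identity, with separate computations for $\ell \neq k$ and $\ell = k$.

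\subsection{Long division and Chevalley generators}

We regard $g(N|t)$ as a monic polynomial of degree $n-k$ in a shift operator. Among such polynomials, it is characterized by having column span $N$ at $\lp = (-1)^{k-1}t$. Dividing $g(M|s)g(N|t)$ on the left by $g(N'|t)$ leaves no remainder, and the characterization identifies the quotient. This proves (2).

For (1), the subspace $N'$ is spanned by the first $k$ columns of $g(M|s)\Phi$ at $\lp = (-1)^{k-1}t$, where $\Phi$ is a product of Chevalley generators and diagonal matrices with positive parameters. We move these factors to the left of $g(M|s)$, one at a time. Each step merely rescales some members of a suitable system of Pl\"ucker coordinates of $M$, so it preserves positivity. At the end, only the left-justified minors of $g$ are needed, and each of these is a single Pl\"ucker coordinate, up to a common factor.

\begin{ex}
In the one-row case $\ell = n-1$, the matrix $g(M|s) = g(x)$ has diagonal $x_1, \ldots, x_n$, subdiagonal $1, \ldots, 1$, and $\lp$ in position $(1,n)$. Let $y_i(c)$ be the $i^{th}$ lower Chevalley generator, and set $d = 1 + cx_n$. The basic step reads
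\[
g(x_1, \ldots, x_n) \, y_{n-1}(c) = y_n(c/d) \, \diag(d^{-1}, 1, \ldots, 1, d) \, g(dx_1, x_2, \ldots, x_{n-1}, x_n/d).
\]
\end{ex}

The same method shows that the positivity statement \cite[Prop. 8.2]{F2} holds for all minors, as predicted in \cite[Rem. 8.3]{F2}; see Corollary \ref{cor_all_minors}.

\subsection{Relation to earlier work}

The maps $g$ and $R$ and the three symmetries are Frieden's. So is the deduction of (3) and (4) from (1), (2), and the uniqueness of factorizations, which has a precedent in \cite{KOTY}. Most of Lemmas \ref{lem_g}, \ref{lem_symm}, and \ref{lem_GT}--\ref{lem_S_posit} can be found in \cite{F1, F2}, and the parametrization in \S \ref{sec_GT} goes back to the theory of total positivity (see \cite{BFZ}). We include proofs of these lemmas, so that our proofs of (1) and (2) quote nothing beyond linear algebra. For (3) and (4) we quote the construction of the geometric crystal (\S \ref{sec_cryst}), its tropicalization (Theorem \ref{thm_trop_cryst}), and the uniqueness of $\tw{R}$. None of these involves the map $R$.

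The link between Grassmannians and difference equations whose solutions are all (anti)periodic was developed by Morier-Genoud--Ovsienko--Schwartz--Tabachnikov \cite{MOST}. Krichever \cite[\S 1]{Kri} applied to such equations the classical principle that an inclusion of kernels implies divisibility; Lemma \ref{lem_division} is a form of this principle, and our treatment of $D$ parallels his treatment of Gale duality. For other uses of refactorization, see \cite{GV, Izo}. Lam and Pylyavskyy moved Chevalley generators past the one-row matrices $g(x)$, which they call whirls \cite{LPwhirl, LPnet}. Our main new ingredient is Proposition \ref{prop_push}, which carries out such a move, positively, for every Grassmannian.

\subsection{Organization}

In \S \ref{sec_loop} we characterize the matrices $g(N|t)$, and in \S \ref{sec_trop} we set up positivity. In \S \ref{sec_R} we define $R$, restate parts (1) and (2) of Theorem \ref{thm_main} as Theorems \ref{thm_posit} and \ref{thm_identity}, and deduce parts (3) and (4). The two theorems are proved, independently of each other, in \S \ref{sec_posit} and \S \ref{sec_identity}. The Appendix contains a standard path count.

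\subsection{Notation}

The integer $n \geq 2$ is fixed, and $1 \leq k,\ell \leq n-1$. We set $[i,j] = \{i, i+1, \ldots, j\}$ (empty if $j < i$) and $[j] = [1,j]$. The minor of a matrix $A$ in rows $I$ and columns $J$ is $\Delta_{I,J}(A)$, the column span of $A$ is $\im A$, and the value of $A$ at $\lp = a$ is $A(a)$.

A point $N \in \Gr(k,n)$ is the column span of an $n \times k$ matrix, and $P_J = P_J(N)$ is the maximal minor in the rows $J$. Here $J$ is first reduced mod $n$ to a subset of $[n]$ and put in increasing order, and $P_J = 0$ unless this subset has exactly $k$ elements. Throughout, $K$ is $\bbC$ or a field of rational functions over $\bbC$, and we allow points of $\X{k}$ defined over $K$.

\section{The Grassmannian and the loop group}
\label{sec_loop}

\subsection{Monic matrices}

Let $v_1, \ldots, v_n$ be the standard basis of $K^n$, and define $v_j$ for all $j \in \bbZ$ by $v_{j+n} = \lp v_j$. These vectors form a $K$-basis of $K[\lp^{\pm 1}]^n$. Let $V_{[a,b]}$ be the $K$-span of $v_a, \ldots, v_b$. An $n \times n$ matrix $A$ over $K[\lp^{\pm 1}]$ has an {\em unfolding} $A^\infty$, defined by $Av_j = \sum_{i \in \bbZ} A^\infty_{ij} v_i$ with $A^\infty_{ij} \in K$.

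\begin{defn}
The matrix $A$ is {\em monic of order $m \geq 0$} if $Av_j \in v_{j+m} + V_{[j,j+m-1]}$ for all $j$.
\end{defn}

Let $\Lambda$ be the matrix with $\Lambda v_j = v_{j+1}$, so that $\Lambda^n = \lp \, \Id$. Then $A$ is monic of order $m$ exactly when
\[
A = \Lambda^m + \Lambda^{m-1}H_{m-1} + \cdots + H_0
\]
for some diagonal matrices $H_r$ over $K$. Conjugation by $\Lambda$ preserves diagonal matrices. Hence orders add under multiplication, and we can divide with remainder by a monic matrix in the usual way, by cancelling leading terms.

\subsection{The matrix $g(N|t)$}

The {\em root} of $N|t \in \X{k}$ is $\tau = (-1)^{k-1}t$. We always write $\tau$ for the root of $N|t$, and $\sigma = (-1)^{\ell-1}s$ for the root of $M|s \in \X{\ell}$. Let $\Xo{k} \subset \X{k}$ be the open set on which $P_{[j-k,j-1]} \neq 0$ for all $j$.

\begin{defn}[\cite{F1}]
\label{defn_g}
For $N|t \in \Xo{k}$, let $g(N|t)$ be the $n \times n$ matrix with entries
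\[
g(N|t)_{ij} = c_{ij} \frac{P_{[j-k+1,j-1] \cup \{i\}}(N)}{P_{[j-k,j-1]}(N)}, \qquad
c_{ij} = \begin{cases}
1 & \text{ if } j \leq k, \\
t & \text{ if } j > k \text{ and } i \geq j, \\
\lp & \text{ if } j > k \text{ and } i < j.
\end{cases}
\]
For $x = (x_1, \ldots, x_d) \in \Xo{k_1} \times \cdots \times \Xo{k_d}$, let $g(x) = g(x_1) \cdots g(x_d)$.
\end{defn}

\begin{lem}
\label{lem_g}
Let $A = g(N|t)$, and scale the Pl\"ucker coordinates of $N$ so that $P_{[n-k+1,n]} = 1$.
\begin{enumerate}
\item $A$ is monic of order $n-k$.
\item $\im A(\tau) = N$. The first $k$ columns of $A$ are constant in $\lp$, and form a basis of $N$.
\item For every $r$-element subset $I \subset [n]$,
\[
\Delta_{I,[r]}(A) = \begin{cases}
P_{I \cup [n-k+r+1,n]} & \text{ if } r \leq k, \\
(t + (-1)^k \lp)^{r-k} P_{I \setminus [r-k]} & \text{ if } r \geq k.
\end{cases}
\]
In particular, $\det A = (t+(-1)^k\lp)^{n-k}$, so $A(a)$ is invertible for $a \neq \tau$.
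\end{enumerate}
\end{lem}

\begin{proof}
Column $j$ vanishes in rows $[j-k+1,j-1]$, and the ratio of Pl\"ucker coordinates in row $j-k$ is $1$ (rows are taken mod $n$). Given the placement of $\lp$, this proves (1). It also shows that the bottom $k \times k$ block of the first $k$ columns is upper uni-triangular, so these columns are independent.

Let $N_1, \ldots, N_n$ be the rows of a matrix representing $N$, indexed mod $n$. The vector
\[
\big(\det(N_{j-k+1}, \ldots, N_{j-1}, N_i)\big)_{i \in [n]}
\]
lies in $N$, because the determinant is linear in $N_i$. Sort the rows of each nonzero determinant. If $j \leq k$, the resulting sign does not depend on $i$. If $j > k$, it is $1$ for $i \geq j$ and $(-1)^{k-1}$ for $i < j$. Thus column $j$ of $A(\tau)$ is a multiple of this vector, and (2) follows.

By (2), $P_J = \Delta_{J,[k]}(A)$. For $r \leq k$, the last $k-r$ rows of $A$ are zero in columns $[r]$ and uni-triangular in columns $[r+1,k]$, which gives the first case of (3). For $k < j \leq n$, parts (1) and (2) give
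\[
Av_j \in N + (\lp - \tau)\big(v_{j-k} + V_{[1,j-k-1]}\big).
\]
So if $\omega = Av_1 \wedge \cdots \wedge Av_k$ and $r \geq k$, then
\[
Av_1 \wedge \cdots \wedge Av_r = (\lp-\tau)^{r-k} \, \omega \wedge v_1 \wedge \cdots \wedge v_{r-k} = (t+(-1)^k\lp)^{r-k} \, v_1 \wedge \cdots \wedge v_{r-k} \wedge \omega. \qedhere
\]
\end{proof}

\begin{cor}
\label{cor_unique}
Suppose the points $N_i|t_i \in \Xo{k_i}$ have distinct roots $\tau_i$, and let $A = g(N_1|t_1) \cdots g(N_d|t_d)$. Then $\im A(\tau_1) = N_1$. Moreover, $A$ and the sequence of pairs $(k_i,t_i)$ determine all the $N_i$.
\end{cor}

\begin{proof}
At $\lp = \tau_1$, the first factor has image $N_1$ and the others are invertible. Now cancel the first factor over $K(\lp)$, and repeat.
\end{proof}

\begin{lem}
\label{lem_division}
Let $t \neq 0$, let $\tau = (-1)^{k-1}t$, and let $A$ be monic of order $m \geq n-k$.
\begin{enumerate}
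\item If $N|t \in \Xo{k}$ and $\im A(\tau) \subset N$, then $A = g(N|t)B$, with $B$ monic of order $m-(n-k)$.
\item If $m = n-k$ and $A(\tau)$ has rank at most $k$, then $N = \im A(\tau)$ has dimension $k$, the point $N|t$ lies in $\Xo{k}$, and $A = g(N|t)$.
\end{enumerate}
\end{lem}

\begin{proof}
At $\lp = \tau$, any $n$ consecutive $v_j$ become nonzero multiples of the $n$ standard basis vectors. We use this in both parts.

For (1), long division gives $A = g(N|t)B + C$, with $B$ monic of the stated order and $Cv_j \in V_{[j,j+n-k-1]}$ for all $j$. Column $j$ of $C(\tau)$ lies in $N$ and vanishes in rows $[j-k,j-1]$. Since $P_{[j-k,j-1]}(N) \neq 0$, this column is zero. Hence $C = 0$.

For (2), the vectors $Av_j, \ldots, Av_{j+k-1}$ lie in $V_{[j,j+n-1]}$, and their coefficients on $v_{j+n-k}, \ldots, v_{j+n-1}$ form a uni-triangular matrix. So $N$ has dimension $k$, and $P_{[j-k,j-1]}(N) \neq 0$ for all $j$. Now (1) applies, and $B = \Id$ because it is monic of order $0$.
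\end{proof}

\subsection{Symmetries}
\label{sec_symm}

Define three operations on $n \times n$ matrices over $K(\lp)$ by
\[
\sh(A) = \Lambda A \Lambda^{-1}, \qquad \fl(A)_{ij} = A_{n+1-j,n+1-i}, \qquad \theta(A)_{ij} = (-1)^{i+j}A_{ij}((-1)^n\lp).
\]
The maps $\sh$ and $\theta$ are automorphisms, and $\fl$ is an anti-automorphism. All three preserve the set of diagonal matrices over $K$, and $\sh(\Lambda) = \fl(\Lambda) = -\theta(\Lambda) = \Lambda$. So if $A$ is monic of order $m$, then so are $\sh(A)$, $\fl(A)$, and $(-1)^m\theta(A)$. On unfoldings,
\begin{equation}
\label{eq_unfolded}
\sh(A)^\infty_{ij} = A^\infty_{i-1,j-1}, \qquad \fl(A)^\infty_{ij} = A^\infty_{n+1-j,n+1-i}.
\end{equation}

Write $\pi^k_t(A) = N|t$ if the first $k$ columns of $A((-1)^{k-1}t)$ are a basis of $N$. Let $N^\perp$ be the orthogonal complement of $N$ for the form $\sum_i (-1)^i a_ib_i$, and let $\mu(N)$ be the image of $N^\perp$ under the reversal of coordinates. Frieden's {\em cyclic shift}, {\em Sch\"utzenberger involution}, and {\em duality map} are
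\[
\PR(N|t) = (\Lambda(\tau)N)|t, \qquad S = \pi^k_t \circ \fl \circ \, g, \qquad D(N|t) = S(\mu(N)|t).
\]
On a product they act factor by factor, and $S$ and $D$ also reverse the order of the factors.

\begin{lem}
\label{lem_symm}
For $x = N|t \in \Xo{k}$ and $A = g(x)$, we have
\[
g(\PR(x)) = \sh(A), \qquad g(S(x)) = \fl(A), \qquad g(D(x)) = (-1)^k\theta\big((\lp - \tau)A^{-1}\big).
\]
In particular, $S$ is an involution of $\Xo{k}$.
\end{lem}

\begin{proof}
The matrices $\sh(A)$ and $\fl(A)$ are monic of order $n-k$, and have rank $k$ at $\tau$. So the first two formulas follow from Lemmas \ref{lem_division}(2) and \ref{lem_g}(2).

Lemma \ref{lem_division}(1), applied to $\Lambda^n - \tau \, \Id$, shows that $B = (\lp-\tau)A^{-1}$ is monic of order $k$. Hence so is $B' = (-1)^k\theta(B)$. Let $\tau' = (-1)^n\tau$ be the root of $\mu(N)|t$. Since $B(\tau)A(\tau) = 0$, the rows of $B'(\tau')$ lie in $N^\perp$, so $\im \fl(B')(\tau') \subset \mu(N)$. By Lemma \ref{lem_division}(2), $\fl(B') = g(\mu(N)|t)$, and therefore $B' = g(D(x))$.
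\end{proof}

\subsection{The geometric crystal}
\label{sec_cryst}

The product $\X{k_1} \times \cdots \times \X{k_d}$ is a decorated geometric crystal, with structure maps $\gamma, \vp_i, \ve_i, e_i$ ($i \in \bbZ/n\bbZ$) and decoration $f$; see \cite[\S 6]{F1} for one factor, and \cite[\S 3]{BKI}, \cite[Lem. 2.34]{BKII} for products. We use only the following features of the construction. If $A = g(x)$ has order $m$, then
\begin{equation}
\label{eq_cryst_fns}
\gamma(x) = (A^\infty_{jj})_{j \in [n]}, \quad \vp_i(x) = \frac{A^\infty_{i+1,i}}{A^\infty_{ii}}, \quad \ve_i(x) = \frac{A^\infty_{i+1,i}}{A^\infty_{i+1,i+1}}, \quad f(x) = \sum_{j=1}^n A^\infty_{j+m-1,j}.
\end{equation}
Each $e_i$ is a rational action $(c,x) \mapsto e_i^c(x)$ of $\Cx$ which fixes $t_1, \ldots, t_d$ and satisfies
\begin{equation}
\label{eq_cryst_ops}
g(e_i^c(x)) = u_i\Big(\frac{c-1}{\vp_i(x)}\Big) \, A \, u_i\Big(\frac{c^{-1}-1}{\ve_i(x)}\Big).
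\end{equation}
Here $u_i(a)$ sends $v_{j+1}$ to $v_{j+1} + av_j$ for $j \equiv i \pmod n$, and fixes the other basis vectors. An {\em isomorphism} of geometric crystals is a birational map which preserves $\gamma, \vp_i, \ve_i$ and commutes with the $e_i$.

\section{Positivity and tropicalization}
\label{sec_trop}

\subsection{Gelfand--Tsetlin coordinates}
\label{sec_GT}

Take nonzero parameters $t$ and $X_{ij}$, where $1 \leq i \leq n-k$ and $i \leq j \leq i+k-1$. Put $X_{i,i-1} = 1$, $X_{i,i+k} = t$, and $x_{ij} = X_{ij}/X_{i,j-1}$. Let $W_i$ be the $n \times n$ matrix with
\[
W_iv_j = x_{ij}v_j + v_{j+1} \quad (i \leq j < i+k), \qquad W_iv_{i+k} = x_{i,i+k}v_{i+k},
\]
which fixes the other standard basis vectors. The {\em tableau matrix} is $\Phi = W_{n-k} \cdots W_1$. If $N$ is the span of its first $k$ columns, we call $(X_{ij},t)$ the {\em Gelfand--Tsetlin coordinates} of $N|t \in \X{k}$.

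The {\em basic subsets} are the $k$-element sets
\[
I_{i,j} = [i,j] \cup [n-k+j-i+2,n] \qquad (1 \leq i \leq n-k+1, \;\; i-1 \leq j \leq i+k-1),
\]
and the corresponding Pl\"ucker coordinates are also called basic. The next lemma is proved in the Appendix.

\begin{lem}
\label{lem_GT}
Each minor $F_J = \Delta_{J,[k]}(\Phi)$ is a Laurent polynomial in the $k(n-k)$ parameters $X_{ij}$ with non-negative integer coefficients, and $F_{I_{i,j}} = \prod_{r=i}^{\min(j,n-k)} X_{rj}$.
\end{lem}

It follows that $X_{ij} = P_{I_{i,j}}(N)/P_{I_{i+1,j}}(N)$. Since $\dim \Gr(k,n) = k(n-k)$, the map $(X_{ij}) \mapsto N$ is birational. So no $F_J$ is the zero polynomial, and the identity
\begin{equation}
\label{eq_Laurent}
P_J/P_{[n-k+1,n]} = F_J\big(P_{I_{i,j}}/P_{I_{i+1,j}}\big)
\end{equation}
holds at every point of $\Gr(k,n)$ whose basic coordinates are nonzero.

\subsection{Positivity}

Let $K = \bbC(z_1, \ldots, z_p)$. An element of $K$ is {\em positive} if it is a quotient of nonzero polynomials in the $z_i$ with positive integer coefficients, and {\em non-negative} if it is positive or zero. Positive elements are closed under sums, products, and quotients. A subspace $N \subset K^n$ is {\em positive} if its Pl\"ucker coordinates can be scaled so that all are positive, and $N|t$ is {\em positive} if $N$ and $t$ are. From \eqref{eq_Laurent} and the formula for $X_{ij}$ we obtain the following criterion.

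\begin{lem}
\label{lem_test}
For a $k$-dimensional subspace $N \subset K^n$, the following are equivalent: $N$ is positive; its basic coordinates can be scaled so that all are positive; its coordinates $X_{ij}$ are defined and positive. \qed
\end{lem}

A rational map between products of the $\X{k}$ and tori is {\em positive} if its components are positive when written in Gelfand--Tsetlin coordinates. Compositions of positive maps are defined and positive. Let $K$ be the field generated by the coordinates of the source; the point over $K$ having these coordinates is the {\em generic point}. By Lemma \ref{lem_test}, its factors are positive, and a map to $\X{k}$ is positive if and only if it sends the generic point to a positive point.

\begin{lem}
\label{lem_S_posit}
If $x = N|t \in \X{k}$ is positive, then so are $\PR(x)$ and $S(x)$.
\end{lem}

\begin{proof}
The map $\PR$ permutes the Pl\"ucker coordinates and multiplies some of them by $t$, so it preserves positivity.

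Let $A = g(x)$, let $I_{i,j} \neq [n-k+1,n]$ be a basic subset, and set $r = j-i+1$. By Lemmas \ref{lem_g}(3) and \ref{lem_symm}, the values of $P_{I_{i,j}}/P_{[n-k+1,n]}$ at $S(x)$ and at $\PR^j(x)$ are
\[
\Delta_{[i,j],[r]}(\fl(A)) \qquad \text{and} \qquad \Delta_{[i,j],[r]}(\sh^j(A)).
\]
The columns involved are constant in $\lp$, so these minors can be read from the unfoldings. By \eqref{eq_unfolded}, both are equal to the minor of $A^\infty$ in rows $[n-r+1,n]$ and columns $[n+1-j,n+1-i]$. As $\PR^j(x)$ is positive, Lemma \ref{lem_test} shows that $S(x)$ is positive.
\end{proof}

\subsection{Tropicalization of the geometric crystal}

The {\em tropicalization} $\wh{h}$ of a positive map $h$ is the piecewise-linear map on integer points obtained from a positive expression for $h$ by replacing $+, \cdot, \div$ with $\min, +, -$, and constants with $0$. It is independent of the expression \cite[Lem. 2.1.6]{BFZ}, and hence compatible with composition. Identify a tableau in $B^{n-k,L}$ with the integer point $(B_{ij},L)$, where $B_{ij}$ is the number of entries at most $j$ in row $i$, and $(i,j)$ ranges as for $X_{ij}$. Write $\tw{\gamma}, \tw{\vp}_i, \tw{\ve}_i, \tw{e}_i$ for the structure maps of a tensor product of such crystals, with the convention of \cite{Shim, BKII}.

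\begin{thm}[{\cite[Prop. 5.3, Lem. 5.6, Thm. 5.7]{F1}, \cite[Prop. 6.7]{BKII}}]
\label{thm_trop_cryst}
The maps $\gamma, \vp_i, \ve_i, e_i, f$ on $\X{k_1} \times \cdots \times \X{k_d}$ are positive, and
\[
\{b \mid \wh{f}(b) \geq 0\} = \bigsqcup_{L_1, \ldots, L_d \geq 0} B^{n-k_1,L_1} \otimes \cdots \otimes B^{n-k_d,L_d}.
\]
On this set, $\wh{\gamma} = \tw{\gamma}$, $\wh{\vp}_i = -\tw{\vp}_i$, and $\wh{\ve}_i = -\tw{\ve}_i$. The element $\tw{e}_i(b)$ equals $\wh{e}_i(1,b)$ if the latter lies in the set, and is undefined otherwise.
\end{thm}

\section{The geometric $R$-matrix}
\label{sec_R}

\subsection{Definition of $R$}

Let $\Psi_{k,\ell} : \X{\ell} \times \X{k} \rightarrow \X{k}$ be the rational map $(M|s,N|t) \mapsto \pi^k_t(g(M|s)g(N|t))$.

\begin{defn}[{\cite[Def. 5.1]{F2}}]
\label{defn_R}
The {\em geometric $R$-matrix} is
\[
R = (\Psi_{k,\ell}, \; S \circ \Psi_{\ell,k} \circ S) : \X{\ell} \times \X{k} \rightarrow \X{k} \times \X{\ell}.
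\]
\end{defn}

Suppose $(M|s,N|t) \in \Xo{\ell} \times \Xo{k}$ and $\sigma \neq \tau$. By Lemma \ref{lem_g}, the matrix $g(M|s)(\tau)$ is invertible, and $\Psi_{k,\ell}(M|s,N|t) = N'|t$, where
\begin{equation}
\label{eq_N'}
N' = g(M|s)(\tau) \cdot N = \im g(M|s,N|t)(\tau).
\end{equation}
Call such a pair {\em regular} if, in addition, $N'|t \in \Xo{k}$. For fixed $M,s,t$, the map $N \mapsto N'$ is an automorphism of $\Gr(k,n)$. Hence $\Psi_{k,\ell}$ is dominant, and the regular pairs form a dense open set.

\begin{thm}
\label{thm_posit}
The map $R$ is positive.
\end{thm}

\begin{thm}
\label{thm_identity}
If $x$ is a regular pair, then $R(x)$ is defined, it lies in $\Xo{k} \times \Xo{\ell}$, and $g(R(x)) = g(x)$. Thus $g \circ R = g$ as rational maps.
\end{thm}

We postpone the proofs to \S \ref{sec_posit} and \S \ref{sec_identity}, and first derive the rest of Theorem \ref{thm_main}.

\subsection{Properties of $R$}

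On a product of three factors, let $R_i$ denote $R$ acting on factors $i$ and $i+1$.

\begin{thm}
\label{thm_props}
\
\begin{enumerate}
\item $R^2 = \Id$.
\item $R$ is an isomorphism of geometric crystals, and $f \circ R = f$.
\item $R$ commutes with $\PR$, $S$, and $D$.
\item $R_1R_2R_1 = R_2R_1R_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x = (M|s,N|t)$ be regular, and let $R(x) = (N'|t,M'|s)$. By Theorem \ref{thm_identity} and Corollary \ref{cor_unique}, we have $g(N'|t)(\sigma) \cdot M' = \im g(x)(\sigma) = M$, so $R(x)$ is regular. Thus $g(R^2(x)) = g(x)$, and $R^2(x) = x$ by Corollary \ref{cor_unique}. This proves (1). In particular $R$ is birational, so the compositions below are defined on dense open sets.

The maps \eqref{eq_cryst_fns} depend only on $g(x)$, so $R$ preserves them. Let $h$ be one of $e_i^c, \PR, S, D$. By \eqref{eq_cryst_ops} and Lemma \ref{lem_symm}, the matrix $g(h(x))$ depends only on $g(x)$ and on the unordered pair $\{(\ell,s),(k,t)\}$. Therefore
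\[
g(hR(x)) = g(h(x)) = g(Rh(x)).
\]
The points $hR(x)$ and $Rh(x)$ have the same sequence of dimensions and parameters, so for general $x$ they coincide by Corollary \ref{cor_unique}. This proves (2) and (3). Finally, both sides of (4) preserve $g$ and reverse the sequence of pairs $(k_i,t_i)$, so they agree by the same corollary.
\end{proof}

\subsection{Tropicalization of $R$}

\begin{thm}
The restriction of $\wh{R}$ to $B^{n-\ell,L_1} \otimes B^{n-k,L_2}$ is $\tw{R}$.
\end{thm}

\begin{proof}
Theorem \ref{thm_posit} lets us tropicalize parts (1) and (2) of Theorem \ref{thm_props}. We find that $\wh{R}$ is a bijection which exchanges $L_1$ and $L_2$, preserves $\wh{f}, \wh{\gamma}, \wh{\vp}_i, \wh{\ve}_i$, and commutes with $\wh{e}_i$. By Theorem \ref{thm_trop_cryst}, it restricts to a crystal isomorphism onto $B^{n-k,L_2} \otimes B^{n-\ell,L_1}$. There is only one such isomorphism \cite[Thm. 3.19]{Shim}.
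\end{proof}

\section{Proof of the positivity of the geometric $R$-matrix}
\label{sec_posit}

\subsection{Reduction to Proposition \ref{prop_push}}

Let $K$ be a field of rational functions. For $i \in \bbZ/n\bbZ$, the {\em Chevalley generator} $y_i(c)$ sends $v_j$ to $v_j + cv_{j+1}$ for $j \equiv i \pmod n$, and fixes the other $v_j$. In terms of matrix units,
\[
y_i(c) = \Id + cE_{i+1,i} \quad (1 \leq i < n), \qquad y_n(c) = \Id + c\lp E_{1n}.
\]
Let $\cY$ be the monoid generated by the $y_i(c)$ with $c \in K$ positive, together with the diagonal matrices with positive diagonal entries. A tableau matrix with positive parameters lies in $\cY$, because $W_i$ is the product of $y_i(1/x_{ii}) \cdots y_{i+k-1}(1/x_{i,i+k-1})$ and the diagonal part of $W_i$.

\begin{prop}
\label{prop_push}
Let $M|s \in \X{\ell}$ be positive, and let $y \in \cY$. There exist $z \in \cY$ and a positive point $\tw{M}|s \in \X{\ell}$ such that
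\[
g(M|s) \, y = z \, g(\tw{M}|s).
\]
\end{prop}

Let $K_r \subset K[\lp]$ be the set of polynomials in $(-1)^{r-1}\lp$ with non-negative coefficients. It is closed under sums and products.

\begin{cor}
\label{cor_flag}
For $M|s$ and $y$ as above, and every $r$-element subset $I \subset [n]$,
\[
\Delta_{I,[r]}(g(M|s) \, y) \in (s+(-1)^\ell\lp)^{\max(0,r-\ell)} K_r.
\]
\end{cor}

\begin{proof}
The $r \times r$ minors of each generator of $\cY$ lie in $K_r$; the only ones involving $\lp$ belong to $y_n(c)$, and are equal to $(-1)^{r-1}c\lp$. By the Cauchy--Binet formula, the $r \times r$ minors of $z$ lie in $K_r$, and
\[
\Delta_{I,[r]}(g(M|s) \, y) = \sum_J \Delta_{I,J}(z) \, \Delta_{J,[r]}(g(\tw{M}|s)).
\]
Now apply Lemma \ref{lem_g}(3) to $\tw{M}|s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_posit}]
By Lemma \ref{lem_S_posit}, it is enough to show that $\Psi_{k,\ell}$ is positive for all $k$ and $\ell$. Let $(M|s,N|t)$ be the generic point of $\X{\ell} \times \X{k}$, and let $\Phi \in \cY$ be the tableau matrix of $N|t$. By \eqref{eq_N'}, the Pl\"ucker coordinates of $N'$ are the values of the minors $\Delta_{I,[k]}(g(M|s)\Phi)$ at $\lp = (-1)^{k-1}t$. By Corollary \ref{cor_flag}, they become non-negative when a common nonzero factor is removed. None of them is zero, since $\Psi_{k,\ell}$ is dominant. So $N'$ is positive.
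\end{proof}

\subsection{Proof of Proposition \ref{prop_push}}

By induction, we may assume that $y$ is a generator of $\cY$. Set $A = g(M|s)$ and $m = n-\ell$. If $z \in \cY$ is such that $z^{-1}Ay$ is monic of order $m$, then Lemma \ref{lem_division}(2) gives
\[
z^{-1}Ay = g(\tw{M}|s), \qquad \text{where} \qquad \tw{M} = z(\sigma)^{-1}M.
\]
We must find such a $z$ for which $\tw{M}$ is positive. If $y$ is diagonal, the diagonal matrix $z = \Lambda^m y \Lambda^{-m}$ has both properties.

Now let $y = y_i(c)$. The automorphism $\sh$ has order $n$, preserves $\cY$, and sends $y_i(c)$ to $y_{i+1}(c)$. By Lemmas \ref{lem_symm} and \ref{lem_S_posit}, it also preserves the set of matrices $g(M|s)$ with $M$ positive. So we may assume that $i = \ell$. Write $P_J = P_J(M)$, and define the positive elements
\[
\beta = A_{n,\ell+1} = s \, \frac{P_{[2,\ell] \cup \{n\}}}{P_{[\ell]}}, \qquad d = 1 + c\beta.
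\]
We take $z = y_n(c/d)\diag(d^{-1},1,\ldots,1,d) \in \cY$. Thus
\[
zv_n = dv_n + cv_{n+1}, \qquad zv_{n+1} = d^{-1}v_{n+1},
\]
and $z$ fixes $v_j$ for $j \not\equiv 0,1 \pmod n$.

First we check that $z^{-1}Ay$ is monic of order $m$. Since $A$ is, we have
\begin{alignat*}{2}
Ayv_\ell &\equiv dv_n + cv_{n+1} = zv_n && \mod V_{[\ell,n-1]}, \\
Ayv_{\ell+1} &\equiv \beta v_n + v_{n+1} = z\big(v_{n+1} + \beta d^{-1} v_n\big) && \mod V_{[\ell+1,n-1]}, \\
Ayv_j &\equiv v_{j+m} = zv_{j+m} && \mod V_{[j,j+m-1]},
\end{alignat*}
where $j \not\equiv \ell, \ell+1 \pmod n$ in the last line. The matrix $z^{-1}$ preserves $V_{[a,b]}$ whenever $n$ does not divide $b$, so it preserves the three spaces on the right. This proves the claim.

It remains to show that $\tw{M}$ is positive. If $M_1, \ldots, M_n$ are the rows of a matrix representing $M$, then $z(\sigma)^{-1}$ acts by
\[
M_1 \mapsto dM_1 - c\sigma M_n, \qquad M_n \mapsto d^{-1}M_n,
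\]
and leaves the other rows alone. So $P_J$ is unchanged if $J$ contains both or neither of $1$ and $n$, and it is divided by $d$ if $J$ contains $n$ but not $1$. The only basic subset which contains $1$ but not $n$ is $[\ell]$. Since $(-1)^{\ell-1}\sigma = s$, its coordinate becomes
\[
dP_{[\ell]} - csP_{[2,\ell] \cup \{n\}} = (d - c\beta)P_{[\ell]} = P_{[\ell]}.
\]
Thus every basic coordinate is multiplied by $1$ or $d^{-1}$, and $\tw{M}$ is positive by Lemma \ref{lem_test}. \qed

\subsection{Arbitrary minors}

The following consequence is not needed for Theorem \ref{thm_main}. It is proved in \cite[Prop. 8.2]{F2} under the assumption that $I$ or $J$ consists of at most two cyclic intervals.

\begin{cor}
\label{cor_all_minors}
If $M|s \in \X{\ell}$ is positive, then for all $r$-element subsets $I,J \subset [n]$,
\[
\Delta_{I,J}(g(M|s)) \in (s+(-1)^\ell\lp)^{\max(0,r-\ell)} K_r.
\]
\end{cor}

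\begin{proof}
The case $r = n$ is in Lemma \ref{lem_g}(3). For $1 \leq r < n$, let $\Phi$ be the tableau matrix for $\X{r}$ with all parameters equal to $1$, so that its minors $F_{J'}$ are positive integers. Adjoin a variable $q$ to $K$, and let $H$ be the diagonal matrix with $1$ in the positions $J$ and $q$ in the others. Then
\[
\Delta_{I,[r]}(g(M|s)H\Phi) = \sum_{J'} q^{|J' \setminus J|} F_{J'} \, \Delta_{I,J'}(g(M|s)).
\]
Divide by $(s+(-1)^\ell\lp)^{\max(0,r-\ell)}$. By Corollary \ref{cor_flag}, the result is a polynomial in $(-1)^{r-1}\lp$ whose coefficients are non-negative in $K(q)$; they lie in $K[q]$, because the divisor does not involve $q$. A non-negative element of $K(q)$ which lies in $K[q]$ has non-negative constant term, as one sees by comparing lowest-order terms in a positive expression. Setting $q = 0$ leaves only the term $J' = J$, and completes the proof.
\end{proof}

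\section{Proof of the identity $g \circ R = g$}
\label{sec_identity}

\begin{proof}[Proof of Theorem \ref{thm_identity}]
Let $x = (M|s,N|t)$ be regular. The matrix $A = g(x)$ is monic of order $(n-\ell)+(n-k)$, and $\im A(\tau) = N'$ by \eqref{eq_N'}. By Lemma \ref{lem_division}(1), $A = g(N'|t)B$ with $B$ monic of order $n-\ell$. Since $g(N'|t)(\sigma)$ is invertible and $A(\sigma)$ has rank $\ell$, the matrix $B(\sigma)$ has rank $\ell$. By Lemma \ref{lem_division}(2), $B = g(M'|s)$ for some $M'|s \in \Xo{\ell}$. Thus
\[
g(M|s)g(N|t) = g(N'|t)g(M'|s).
\]

We still have to identify $M'|s$ with the second component of $R(x)$. Applying $\fl$ and Lemma \ref{lem_symm} gives
\[
g(S(N|t)) \, g(S(M|s)) = g(S(M'|s)) \, g(S(N'|t)).
\]
Compare column spans at $\lp = \sigma$, using \eqref{eq_N'} on the left and Corollary \ref{cor_unique} on the right. This yields $\Psi_{\ell,k}(S(x)) = S(M'|s)$. As $S$ is an involution, $R(x) = (N'|t,M'|s)$.
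\end{proof}

\appendix

\section{Minors of the tableau matrix}

\begin{proof}[Proof of Lemma \ref{lem_GT}]
Expand $W_{n-k} \cdots W_1(v_1 \wedge \cdots \wedge v_k)$ one factor at a time. Each term records the motion of $k$ particles, which start at positions $1, \ldots, k$ and never share a position. Before step $r$, every particle is at a position less than $r+k$. In step $r$, a particle at $p \geq r$ either stays, with weight $x_{rp}$, or advances to $p+1$, with weight $1$; a particle at $p < r$ stays, with weight $1$. The particles keep their order, so no signs occur, and $F_J$ is the total weight of the motions ending at $J$. This proves the first assertion.

Suppose the motion ends at $I_{i,j}$. The last $k-(j-i+1)$ particles must advance at every step, which settles the case $j = i-1$. If $j \geq i$, each of the first $j-i+1$ particles advances exactly $i-1$ times. The first particle can advance only if it has advanced at every earlier step. So it advances in steps $1, \ldots, i-1$, and forces all the others to do the same. From then on, the first $j-i+1$ particles remain at $[i,j]$. There is therefore a single motion. Its step $r$ has weight $x_{rr} \cdots x_{rj} = X_{rj}$ if $i \leq r \leq j$, and weight $1$ otherwise.
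\end{proof}

\end{document}
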